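# Geodesic orbit Einstein metrics on compact simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the left-invariant Einstein metrics on compact simple Lie groups that are geodesic orbit or, equivalently, naturally reductive. On the exceptional groups and on all but finitely many classical groups, they come from isotropy irreducible spaces, from standard homogeneous Einstein spaces with a single Killing constant, or from five further cases. On the remaining groups, one more explicit class has to be admitted. This answers questions of D'Atri–Ziller and Nikonorov for simple groups. The main tool is a splitting of weighted Casimir operators along two levels of conformal embeddings.

## 1. Introduction

A Riemannian manifold is *Einstein* if its Ricci tensor is a multiple of the metric. It is *geodesic orbit* (g.o.) if each geodesic is an orbit of a one-parameter group of isometries. Naturally reductive manifolds are g.o., and they supplied the first large families of Einstein metrics on compact Lie groups ([J], [DZ]). Those examples led to two questions.

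**Question 1.1** ([DZ]). Which left-invariant Einstein metrics on compact Lie groups fail to be naturally reductive?

**Question 1.2** ([N]). Which of them fail to be geodesic orbit?

Earlier answers start from given Einstein metrics and rule out the g.o. property ([N], [CCD]). Souris [S1] did this for most known examples by studying regular isotropy subgroups; see also [CCW], [S2], and the classification of g.o. metrics on quotients of simple groups in [CCYZ]. A full answer requires knowing all the Einstein metrics that *are* g.o., and we determine these.

Let $G$ be a compact connected simple Lie group, and let $Q$ be an invariant inner product on $\mathfrak g$, so that the Killing form is $-hQ$. For a proper closed connected subgroup $K$, write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and $\mathfrak k=\bigoplus\mathfrak k_i$ orthogonally, with simple or one-dimensional ideals $\mathfrak k_i$. The Killing form of $\mathfrak k_i$ is $-c_iQ$, and we call $c_i$ its *Killing constant*. By [DZ], the naturally reductive left-invariant metrics on $G$ are the multiples of

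$$\sum_i x_iQ|_{\mathfrak k_i}+Q|_{\mathfrak m},\qquad x_i>0.\tag{1.1}$$

The standard metric on $G/K$ is Einstein exactly when the Casimir operator of $\mathfrak k$ is a scalar $\gamma$ on $\mathfrak m$ [WZ].

**Theorem 1.3.** *A left-invariant Einstein metric on $G$ that is not bi-invariant is geodesic orbit if and only if it is a multiple of a metric (1.1) in one of the following classes.*

**(A)** *$G/K$ is strongly isotropy irreducible (symmetric spaces included).*

**(B)** *The standard metric on $G/K$ is Einstein, all $c_i$ equal one number $c>0$, and all $x_i$ equal $c/(h+2\gamma-c)$.*

**(C)** *$(\mathfrak g,\mathfrak k)$ is one of*
$$(\mathfrak{su}(ln),\mathfrak s(l\,\mathfrak u(n))),\quad(\mathfrak{so}(4l),l\,\mathfrak{so}(4))\qquad(l\ge3,\ n\ge2),$$
$$(\mathfrak e_6,\mathfrak{so}(8)\oplus\mathbb R^2),\quad(\mathfrak e_7,\mathfrak{so}(8)\oplus3\,\mathfrak{su}(2)),\quad(\mathfrak e_8,2\,\mathfrak{so}(8)).$$

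**(D)** *$\mathfrak g$ is classical and $\mathfrak k$ is the sum of two diagonal blocks, together with a one-dimensional center if $\mathfrak g=\mathfrak{su}(N)$. One block belongs to Table 1. The other belongs to Table 1 or is the full classical algebra of its size.*

*Class (D) can be omitted for all but finitely many $G$.*

| Size of the block | Table 1: proper blocks |
|---|---|
| $\mathfrak{so}(n)$ | $\mathfrak g_2$ ($n=7$); $\mathfrak{spin}(7)$ ($n=8$); $\mathfrak u(n/2)$; $\mathfrak{sp}(1)\oplus\mathfrak{sp}(n/4)$ |
| $\mathfrak{sp}(n/2)$ | $\mathfrak{su}(2),\mathfrak{sp}(3),\mathfrak{su}(6),\mathfrak{so}(12),\mathfrak e_7$ ($n=4,14,20,32,56$); $\mathfrak u(n/2)$; $\mathfrak{sp}(1)\oplus\mathfrak{so}(n/2)$ |
| $\mathfrak{su}(n)$ | $\mathfrak{so}(n)$; $\mathfrak{sp}(n/2)$; $\mathfrak{su}(k)$ on $\Lambda^2\mathbb C^k$ or $S^2\mathbb C^k$; $\mathfrak{so}(10)$ ($n=16$); $\mathfrak e_6$ ($n=27$); $\mathfrak{su}(p)\oplus\mathfrak{su}(q)$ ($n=pq$) |

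The pairs in (A) and (B) are listed in [Wo], [Be] and [WZ], and these two constructions go back to [J] and [DZ]. The metrics in (C) are described in Section 8. The new assertion is that there are no others.

**Corollary 1.4.** *Let $G$ be exceptional, or classical of sufficiently large rank. Every non-bi-invariant g.o. Einstein metric on $G$ fibers over a standard homogeneous Einstein manifold $G/K$. It has at most four distinct eigenvalues with respect to $Q$.*

**Remark 1.5.** Class (D) is needed for $(\mathfrak{so}(8),\mathfrak u(3)\oplus\mathfrak{so}(2))$. We know no other pair for which it gives a metric outside (A)–(C). We have not computed the rank beyond which it can be omitted. For any given group it leaves finitely many explicit systems of equations to check.

### 1.1. Overview of the proof

For a metric (1.1), the Einstein condition says that a Casimir operator with weights $1-x_i$ is scalar on $\mathfrak m$, and that each weight solves a quadratic equation. The weights are unknown and can have either sign, so the classification in [WZ] does not apply directly.

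We split the weights into two parts, each satisfying the Adamović–Perše criterion [AP] for a conformal embedding (Theorem 4.1). For simple $\mathfrak k$, the link between scalar Casimir operators and that criterion appears in [AKMPP]. The splitting uses the decomposition of $S^2\mathfrak g$ studied by Vogel and Deligne ([De], [LM]). It makes the weights essentially a rational function of the Killing constants, and the quadratic equation then leaves very few possibilities.

### 1.2. Structure of the paper

Section 2 collects the results we quote. Section 3 reduces the problem to algebraic equations, and Section 4 proves the splitting. Sections 5 and 6 treat the exceptional and classical groups, Section 7 treats class (D), and Section 8 completes the proofs.

## 2. Preliminaries

We take $Q=-\operatorname{tr}$ on $\mathfrak{so}(N)$ and on $\mathfrak{sp}(N/2)\subset\mathfrak{su}(N)$, and $Q=-2\operatorname{tr}$ on $\mathfrak{su}(N)$. For exceptional $\mathfrak g$ we let $h$ be the dual Coxeter number. We use the following constants.

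| $\mathfrak g$ | $h$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| $\mathfrak{so}(N)$ ($\epsilon=1$), $\mathfrak{sp}(N/2)$ ($\epsilon=-1$) | $N-2\epsilon$ | $-\epsilon$ | $2\epsilon$ |
| $\mathfrak{su}(N)$ | $N$ | $-1$ | $1$ |
| $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$ | $4,9,12,18,30$ | $-1$ | $h/6+1$ |

Let $S$ be a symmetric endomorphism of $\mathfrak g$ and $\{e\}$ an orthonormal basis. The *$S$-Casimir operator* of a representation $\pi$ is $-\sum\pi(e)\pi(Se)$. We denote it by $L(S)$ in the adjoint representation, and by $\rho(S)$ in the defining representation $V$ of a classical algebra. We call $S$ *balanced* if $\mathfrak g$ is exceptional or $\rho(S)$ is scalar.

The map $L$ is self-adjoint, since it equals $h$ minus half the Casimir operator of $S^2\mathfrak g$. The decomposition of $S^2\mathfrak g$ gives the next statement. It is valid for $\mathfrak{so}(N)$ when $N\ge5$.

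**Proposition 2.1** ([De], [LM]). *A balanced $S$ equals $aI+S_\alpha+S_\beta$, where $S_\alpha,S_\beta$ are traceless eigenvectors of $L$ with eigenvalues $\alpha,\beta$. For classical $\mathfrak g$, we have $\rho(S_\alpha)=\rho(S_\beta)=0$.*

For $\mathfrak{so}(N)$, $S_\alpha$ is a Weyl tensor and $S_\beta$ is a 4-form. For $\mathfrak{sp}(N/2)$, $S_\beta$ is a symmetric 4-tensor. In both cases these symmetries make the $S_\beta$-Casimir operator vanish on the space $\mathfrak p(V)$ of traceless self-adjoint endomorphisms of $V$.

We also quote two consequences of the classifications of Wolf and Wang–Ziller. For the first, see also [AKMPP, §3]. The list in the second is reproduced in [LL].

**Proposition 2.2** ([Wo], [WZ]). *Suppose that the Casimir operator of $\mathfrak k$ is a scalar $\gamma$ on $\mathfrak m$.*

(i) *Let $\mathfrak g$ be classical, and let $\mathfrak k$ be simple and absolutely irreducible on $V$, with Killing constant $c$. If $\mathfrak g$ is unitary, $\mathfrak k$ is a simple entry of Table 1. In that case $\gamma=c-1$ for $\mathfrak{sp}(n/2)$ and $\gamma=c+1$ otherwise. If $\mathfrak g$ is orthogonal or symplectic and $\gamma=c-\beta$, then $\mathfrak k$ is again a simple entry of Table 1.*

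(ii) *If $\mathfrak g$ is exceptional and $\mathfrak m$ is reducible, then $(\mathfrak g,\mathfrak k)$ is one of twenty pairs. All $c_i$ are equal except for the pairs with $\mathfrak e_6$ and $\mathfrak e_7$ in (C). Among the twenty, the only pair with at least two ideals and all $c_i=\beta$ is $(\mathfrak e_8,2\,\mathfrak{so}(8))$.*

## 3. Geodesic orbit metrics and the Einstein equations

The following preliminary step adapts Knop's treatment of the invariants of a subalgebra [Kn] to quadratic functions.

**Lemma 3.1.** *A left-invariant g.o. metric on $G$ is naturally reductive.*

*Proof.* By [OT], the connected isometry group is locally $G\times K$, and we may assume $K\ne G$. Let $\Lambda$ be the metric endomorphism. The g.o. condition ([N], [S1]) says that for each $Y\in\mathfrak g$ some $W\in\mathfrak k$ solves
$$[W+\Lambda^{-1}Y,Y]=0.$$

Let $Z\subset\mathfrak g_{\mathbb C}$ be the closed set of vectors commuting with some nonzero $U\in\mathfrak k_{\mathbb C}$. By the Jordan decomposition, we may take $U$ semisimple or nilpotent. Only finitely many $K_{\mathbb C}$-classes of centralizers $\mathfrak g_U$ then occur. The set $K_{\mathbb C}\cdot\mathfrak g_U$ has codimension at least $\dim[U,\mathfrak m_{\mathbb C}]$. This number is even because $\operatorname{ad}U$ is skew, and positive because $\mathfrak g$ is simple. Hence $Z$ has codimension at least two.

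Off $Z$, solvability is a rank condition, so it passes from $\mathfrak g$ to $\mathfrak g_{\mathbb C}$. The solution $W(Y)$ is unique and regular there, and thus extends to a polynomial map. It is homogeneous of degree one, hence linear, and it is $K$-equivariant. The vectors $(X+W(\Lambda X),W(\Lambda X))$ therefore form a reductive complement in $\mathfrak g\oplus\mathfrak k$ consisting of geodesic vectors. ∎

Put $t_i=1-x_i$ and $d_i=\dim\mathfrak k_i$. Let $P_i$ be the projection onto $\mathfrak k_i$, let $C_i=L(P_i)$ be its Casimir operator, and put $T=\sum t_iP_i$. By [DZ], the Ricci operator of (1.1) is $\frac14(c_i/x_i+(h-c_i)x_i)$ on $\mathfrak k_i$ and $\frac h4+\frac12L(T)$ on $\mathfrak m$.

Thus (1.1) is Einstein with constant $(h+2\mu)/4$ if and only if
$$\sum t_iC_i=\mu\quad\text{on }\mathfrak m,\tag{3.1}$$
and each pair $(c,t)=(c_i,t_i)$ satisfies
$$(h-c)t^2+(2c+2\mu-h)t-2\mu=0.\tag{3.2}$$

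Every central ideal therefore has weight $-2\mu/h$. From now on we move the ideals with $t_i=0$ into $\mathfrak m$, which does not change the metric. With $\sigma=\mu/t$ and $x=1-t$, equation (3.2) becomes
$$\frac cx=h+2\sigma-c,\qquad\text{so that}\qquad t=\frac{h+2\sigma-2c}{h+2\sigma-c}\quad\text{if }c>0.\tag{3.3}$$

If $\mu=0$, then $\mathfrak k$ is semisimple. If $\mu\ne0$, then (3.1) shows that $\mathfrak k$ contains its centralizer.

## 4. Splitting the weights

**Theorem 4.1.** *Let $T=\sum t_iP_i$ be balanced and satisfy (3.1). Then $t_i=s_i+s_i'$ and $\mu=A+B$, where*
$$(c_i-\alpha)s_i=A,\qquad\sum s_iC_i|_{\mathfrak m}=A,\qquad\sum s_id_i=\frac{A\dim\mathfrak g}{h-\alpha},$$
*and the same relations hold for $(\beta,s_i',B)$. Moreover,*
$$2\rho(T)-\mu=\frac{3\epsilon B}{N-4\epsilon}\ \text{ for }\mathfrak{so},\mathfrak{sp},\qquad 2\rho(T)-\mu=\frac{B-A}{N}\ \text{ for }\mathfrak{su}.\tag{4.1}$$

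*Proof.* Write $T=aI+T_\alpha+T_\beta$. Both $T_\alpha$ and $T_\beta$ lie in the span of $I,T,L(T)$, and these three operators are scalar on $\mathfrak m$ and on each $\mathfrak k_i$. Hence $T_\alpha=vI+\sum s_iP_i$ and $T_\beta=v'I+\sum s_i'P_i$, with $a+v+v'=0$ and $t_i=s_i+s_i'$.

Put $A=(\alpha-h)v$ and $B=(\beta-h)v'$. Restricting $L(T_\alpha)=\alpha T_\alpha$ to $\mathfrak k_i$ and to $\mathfrak m$ gives the first two relations, and $\operatorname{tr}T_\alpha=0$ gives the third. The same applies to $T_\beta$.

Finally, $\rho(T)=a\rho(I)$ with $a=A/(h-\alpha)+B/(h-\beta)$. Here $2\rho(I)$ is $N-\epsilon$ or $N-1/N$, which gives (4.1). ∎

For $A\ne0$, the identity $\sum C_i/(c_i-\alpha)=1$ on $\mathfrak m$ is the criterion of [AP]. For exceptional $\mathfrak g$, the two parts correspond to the levels $1$ and $-h/6-1$. No results on vertex algebras are needed below.

**Lemma 4.2.** *Let the metric be Einstein, and let $\eta\in\{\alpha,\beta\}$ with $h\ne2\eta$.*

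(i) *If an ideal satisfies $(c-\eta)t=\mu\ne0$, then $c>0$ and*
$$\mu=\frac{(c-\eta)(h-2\eta)}{h+c-2\eta}.\tag{4.2}$$

(ii) *If all ideals satisfy $(c_i-\eta)t_i=\mu$, the metric is in class (B).*

(iii) *If two ideals with $c=\beta$ have distinct weights with mean $\mu/(\beta+1)$, then*
$$\mu=\frac{(\beta+1)(h-2\beta)}{2(h+1)}.\tag{4.3}$$

*Proof.* Part (i) is (3.3) with $\sigma=c-\eta$.

In (ii), if $\mu\ne0$, then (4.2) determines $c$. So all $c_i$ and all $t_i$ agree, and (3.1), (3.3) give class (B). If $\mu=0$, then all $c_i=\eta$, and (3.3) makes all $t_i$ equal. This contradicts (3.1).

In (iii), the weights are the two roots of (3.2), whose sum is $(h-2\beta-2\mu)/(h-\beta)$. ∎

## 5. The exceptional groups

**Proposition 5.1.** *For exceptional $G$, every non-bi-invariant Einstein metric (1.1) is in class (A), (B) or (C).*

*Proof.* Apply Theorem 4.1. By Lemma 4.2(ii), we may assume that neither $(s_i)$ nor $(s_i')$ vanishes identically. Then $A\ne0$, and the numbers $z_i=d_i/(c_i+1)$ satisfy
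$$\sum z_i=\tfrac{14}5,\ \tfrac{26}5,\ 6,\ 7,\ 8\tag{5.1}$$
for the five algebras respectively.

A simple ideal with dual Coxeter number $h_i$ and Dynkin index $j$ has $c_i=h_i/j$. For $A_1$, the successive values of $z_i$ are $1,\frac32,\frac95,2,\dots$. Every other simple ideal has $z_i\ge2$.

**Case 1: $B=0$.** Here $s_i'\ne0$ forces $c_i=\beta$, and $\sum s_i'd_i=0$. So at least two ideals have $c_i=\beta$. The other ideals satisfy (4.2) with $\eta=-1$. They are therefore simple, and their presence implies $\mu>1$.

In $\mathfrak g_2$ and $\mathfrak f_4$, an ideal with $c_i=\beta$ has $5\mid h_i$ and hence rank at least three. Two of them cannot occur. In the other algebras, (5.1) limits these ideals to $A_2,B_2$ in $\mathfrak e_6$, to $G_2,A_3,C_3$ in $\mathfrak e_7$, and to $D_4$ in $\mathfrak e_8$. Comparing the remainder in (5.1) with the possible values of $z_i$ leaves four situations.

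- *Exactly two isomorphic such ideals in $\mathfrak e_6$, and further ideals.* Equation (4.3) gives $\mu=12/13<1$, a contradiction.
- *$2A_3+A_1\subset\mathfrak e_7$, with $A_1$ of index 1.* Equations (4.3) and (4.2) give the different values $25/19$ and $30/11$.
- *$A_2+B_2+A_1\subset\mathfrak e_6$, with $A_1$ of index 2.* Then $\mu=28/15$. The weights $t,t'$ of $A_2,B_2$ are the irrational roots of $135t^2-34t-56$. But $t+t'$ and $8t+10t'=18\mu/4$ are both rational, a contradiction.
- *$\mathfrak k$ is $3A_2\subset\mathfrak e_6$, $G_2+C_3\subset\mathfrak e_7$ or $2D_4\subset\mathfrak e_8$.* All $s_i$ are equal, so the Casimir operator is scalar on $\mathfrak m$. Proposition 2.2(ii) gives class (A) or (C).

**Case 2: $B\ne0$.** Now
$$t_i=\frac{\mu c_i+D}{(c_i+1)(c_i-\beta)},\quad D=B-\beta A,\qquad\sum\frac{C_i}{c_i-\beta}=1\ \text{ on }\mathfrak m.\tag{5.2}$$
Some ideal must have $c_i>\beta$. Suppose that two ideals $\mathfrak k_i,\mathfrak k_j$ did. For the traceless operator $S=d_jP_i-d_iP_j$, the trace of $((L-\alpha)S)((L-\beta)S)$ would be positive on $\mathfrak k_i\oplus\mathfrak k_j$ and nonnegative elsewhere. But it is zero by Proposition 2.1.

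So exactly one ideal, say $\mathfrak k_1$, has $c_1>\beta$. By (5.2), it fixes no nonzero vector of $\mathfrak m$. Thus $\mathfrak k$ is the sum of $\mathfrak k_1$ and its centralizer.

If the $c_i$ take two values, then $(s_i)$ and $(s_i')$ span the weights that depend only on $c_i$. The Casimir operator is then scalar on $\mathfrak m$, and Proposition 2.2(ii) gives (A) or (C). A single value is impossible, as the Casimir operator would equal both $c-\alpha$ and $c-\beta$. It remains to exclude three or more values.

Suppose first that $\mathfrak k$ has a center. Its weight gives $D=2\beta\mu/h$. Each simple ideal then has
$$\sigma=\frac{h(c+1)(c-\beta)}{hc+2\beta},\qquad h+2\sigma-2c=\frac{c(h+2)(h-2\beta)}{hc+2\beta}>0.$$
By (3.3), $t>0$, so $c-\beta$ has the sign of $\mu$ for every simple ideal. Hence $\mathfrak k_1$ is the only simple ideal, and there are only two values.

Suppose next that $\mathfrak k$ is semisimple. The ideals other than $\mathfrak k_1$ contribute at least $5/2$ to (5.1). Together with $c_1>\beta$, this forces $\mathfrak k_1$ to have index 1 and to appear in the following list. The centralizers are taken from Dynkin's classification [Dy].

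| $\mathfrak g$ | $\mathfrak k_1$ (centralizer) |
|---|---|
| $\mathfrak f_4$ | $A_2$ ($A_2$), $B_2$ ($2A_1$) |
| $\mathfrak e_6$ | $G_2$ ($A_2$), $A_3$ ($2A_1+\mathbb R$), $B_3$ ($A_1+\mathbb R$) |
| $\mathfrak e_7$ | $A_4$ ($A_2+\mathbb R$), $D_4$ ($3A_1$), $B_3$ ($B_2+A_1$), $B_4$ ($A_1+A_1$, of indices 1 and 2) |
| $\mathfrak e_8$ | $B_4$ ($B_3$), $D_5$ ($A_3$), $B_5$ ($B_2$), $F_4$ ($G_2$) |

The summands of $2A_1$ and $3A_1$ all have index 1. So only $B_3$ and $B_4$ in $\mathfrak e_7$ remain, with Killing constants $\{2,3,5\}$ and $\{1,2,7\}$.

Substituting (5.2) into (3.2) gives a cubic $a_3c^3+a_2c^2+a_1c+a_0=0$, where
$$a_3=\mu^2-12\mu+2D,\quad a_2=12\mu^2+44\mu-24D,\quad a_0=(18D-8\mu)(D+4).$$
Both triples have sum 10, so $a_2=-10a_3$ and $D=\mu(11\mu-38)/2$. In particular $\mu\ne0$. Equation (3.2) at $c=2$ now reads
$$(11\mu-30)(22\mu^2-79\mu+25)=0.$$
The product of the roots of the cubic is
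$$\frac{(350-99\mu)(11\mu^2-38\mu+8)}{4(6\mu-25)}.$$
It equals 32 at $\mu=30/11$. At the other two values of $\mu$, it equals the irrational number $3(583\mu-1875)/(16(6\mu-25))$. It is never 30 or 14, which completes the proof. ∎

## 6. The classical groups

For $\mathfrak g=\mathfrak{so}(N)$ we assume $N\ge7$.

### 6.1. Decomposition into blocks

Write $V=V_1\oplus\dots\oplus V_b$, with irreducible summands over $\mathbb R$, $\mathbb C$ or $\mathbb H$. Let $\mathfrak g_a$ be the classical algebra of $V_a$, of size $n_a$ as in Table 1.

For $a\ne a'$, the space $\operatorname{Hom}(V_a,V_{a'})$ lies in $\mathfrak m$. The $T$-Casimir operator on it contains the cross term
$$-2\sum_it_i\sum_{e\in\mathfrak k_i}\pi_a(e)\otimes\pi_{a'}^*(e).$$
The contributions of the simple ideals are linearly independent and traceless in both factors. By (3.1), each simple ideal therefore acts on only one $V_a$. If $\mu\ne0$, the center is the whole centralizer of $\mathfrak k$. So $\mathfrak k$ is the sum of blocks $\mathfrak k_a\subset\mathfrak g_a$ and, in the unitary case with $\mu\ne0$, of all traceless block scalars.

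Let $\rho_a$ be the weighted Casimir constant of $\mathfrak k_a$ on $V_a$. Put
$$\delta_a=2\rho_a-\mu\quad(\mathfrak{so},\mathfrak{sp}),\qquad D_a=n_a(2\rho_a-\mu),\quad\delta_a=\frac{D_a-2\mu/N}{n_a}\quad(\mathfrak{su}).$$
Then (3.1) on $\operatorname{Hom}(V_a,V_{a'})$ says that
$$\delta_a+\delta_{a'}=0.\tag{6.1}$$
Consequently $b\le2$, or all $\delta_a$ vanish.

**Lemma 6.1.** *A block $\mathfrak k_a\ne\mathfrak g_a$ belongs to Table 1 if $\mathfrak g$ is unitary or $\delta_a\ne0$.*

Here and below we regard $\mathfrak{su}(2)\subset\mathfrak{so}(4)$ as a full block with one zero weight.

*Proof.* Let $\mathfrak g$ be unitary. Simple blocks are covered by Proposition 2.2(i). Otherwise write $\mathfrak k_a=\mathfrak k'\oplus\mathfrak k''$ and $V_a=V'\otimes V''$. The module $\mathfrak{su}(V')\otimes\mathfrak{su}(V'')$ lies in $\mathfrak m_{\mathbb C}$ after complexification. So the weighted Casimir operators are scalar on its two factors, and these scalars have the form $t_ic_i\ne0$ and sum $\mu$. Neither scalar equals $\mu$, so neither factor meets $\mathfrak m$. Thus $\mathfrak k_a=\mathfrak{su}(V')\oplus\mathfrak{su}(V'')$.

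Now let $\mathfrak g$ be orthogonal or symplectic. The assertion is immediate for $\mathfrak g_a=\mathfrak{so}(n)$ with $n\le4$, and for $\mathfrak{sp}(1)$. In the other cases, apply Theorem 4.1 inside $\mathfrak g_a$. By (4.1), $B\ne0$.

The Casimir operator with weights $s_i'$ is scalar on $\mathfrak p(V_a)$, by the remark after Proposition 2.1. It equals $B$ on the complement of $\mathfrak k_a$ in $\mathfrak g_a$, and $B+\beta s_i'\ne B$ on each ideal. There are three cases.

- If $V_a$ is not absolutely irreducible, then $\mathfrak k_a\subset\mathfrak u(W)$ with $W$ irreducible. The module $\mathfrak{su}(W)$ occurs in $\mathfrak p(V_a)$, so it lies in $\mathfrak k_a$. The center of $\mathfrak u(W)$ does too, because $B\ne0$.
- If $V_a$ is absolutely irreducible and $\mathfrak k_a$ is simple, Proposition 2.2(i) applies.
- Otherwise, after complexification, $V_a=V'\otimes V''$, where a simple ideal acts on $V'$ and the other ideals act on $V''$. Let $\mathfrak g',\mathfrak g''$ preserve the invariant forms on these factors. Then
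$$\mathfrak p(V_a)=\mathfrak p(V')\oplus\mathfrak p(V'')\oplus\big(\mathfrak p(V')\otimes\mathfrak p(V'')\big)\oplus(\mathfrak g'\otimes\mathfrak g'').$$
Scalarity on the last summand gives $\mathfrak k_a=\mathfrak g'\oplus\mathfrak g''$. The Casimir constant on $\mathfrak p(V')$ is nonzero if that space is nonzero. Scalarity on the first three summands therefore forces $\mathfrak p(V')=0$ or $\mathfrak p(V'')=0$. One factor is thus $\mathfrak{sp}(1)$ acting on $\mathbb C^2$. ∎

For unitary blocks, Theorem 4.1 and a direct computation in the full case give
$$t(c^2-1)=\mu c+D_a\tag{6.2}$$
for every simple ideal. For a simple proper block, $D_a=\mu$ if it is symplectic, and $D_a=-\mu$ otherwise. Also $D_a=-\mu$ if $n_a=1$. For $\mathfrak{su}(p)\oplus\mathfrak{su}(q)$, with $r=p/q\ge1$ and weights $t_1,t'$, the Killing constants are $r,1/r$, and
$$\mu=rt_1+t'/r,\qquad D_a=-(t_1+t').\tag{6.3}$$

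### 6.2. The case where all $\delta_a$ vanish

**Lemma 6.2.** *Suppose that all $\delta_a$ vanish, and that $b\ge2$ if $\mathfrak g$ is unitary. Then the metric is in class (A), (B) or (C).*

*Proof.* Let $\mathfrak g=\mathfrak{su}(N)$, so that $D_a=2\mu/N$.

Suppose $\mu=0$. Then (6.2) excludes nonzero full blocks and simple proper blocks. A product block has positive weights by (3.3), which contradicts (6.3). So $\mu\ne0$.

The values $D_a=\pm\mu$ are then impossible, so every block is a nonzero full block or a product. Equations (6.2) and (3.3) give
$$x=\frac{Nc+2}{N^2+Nc-2},\qquad\mu=\frac{N(N^2-4)(c^2-1)}{(Nc+2)(N^2+Nc-2)}.\tag{6.4}$$
The last expression has the sign of $c-1$, which excludes products. It increases for $c>1$, so all blocks have the same size. This is (A) or (C).

Let $\mathfrak g$ be orthogonal or symplectic. Now $T$ is balanced, and (4.1) gives $B=0$. If all $s_i'$ vanish, Lemma 4.2(ii) applies. Otherwise some ideal has $s_i'\ne0$ and $c_i=\beta$. Then $\mathfrak g=\mathfrak{so}(N)$ and $c_i=2$.

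Since $T_\beta=\sum s_i'P_i$ and $\rho(T_\beta)=0$, a second such ideal acts on the same $V_a$. Let $p,q\ge2$ be the dimensions of the corresponding tensor factors. Comparison with the classical algebras containing these ideals bounds their Killing constants by $(p+2)/q$ and $(q+2)/p$. Both constants equal 2, so $p=q=2$, $V_a=\mathbb R^4$ and $\mathfrak k_a=\mathfrak{so}(4)$. The two numbers $s_i'$ are opposite, and (4.3) gives
$$\mu=\frac{3(N-6)}{2(N-1)}.\tag{6.5}$$

If every block is of this kind, we have (A) or (C). Suppose that all $s_i'$ vanish on some block $V_a$. That block is nonzero, since $\rho_a=\mu/2$. By (4.2), it is semisimple with the single Killing constant
$$c=\frac{N(N-16)}{2N^2-5N+18}<\frac12.$$
The tensor $T-T_\beta$ satisfies the Bianchi identity, and so does its restriction to $\mathfrak{so}(V_a)$. By Cartan's criterion (see [Ko]), $V_a$ is the isotropy representation of an irreducible symmetric space. From $2\rho_a=\mu=(c+1)t$ we obtain
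$$\frac{\dim\mathfrak k_a}{\dim V_a}=\frac{c+1}2<\frac34.$$
Cartan's list leaves only $SU(k)/SO(k)$ with $k=3,4,5$, for which $c=\frac15,\frac13,\frac37$. These values require $N(N-25)=6$, $N(N-43)=18$ and $N(N-97)=54$ respectively. None of these equations has an integer solution. ∎

## 7. Class (D) in large rank

**Proposition 7.1.** *For large $N$, there is no Einstein metric with $b=2$, $\delta_1=-\delta_2\ne0$ and a proper block.*

Suppose that such metrics exist with $N\to\infty$, and let the first block be proper. We pass to subsequences freely, and all asymptotic notation refers to this sequence.

### 7.1. Elementary estimates

First, $\mu>0$. Indeed, if $\mu\le0$, then (3.2) makes the weight of each ideal with $c\le h/2$ positive. Hence (3.1) requires an ideal of the first block with $c>h/2$. For large $N$, this happens only for $\mathfrak u(m)\subset\mathfrak{so}(2m+1)$ and $\mathfrak{sp}(m/2)\subset\mathfrak{su}(m+1)$. In the first case, (6.1) requires $\delta_1=\mu\ne0$, which contradicts (7.4) below. In the second, it gives $\mu=0$ and then $t=0$.

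For $c>0$, equation (3.2) now has roots $t_-<0<t_+<1$, and
$$t_+>1-\frac c{h-c},\qquad -t_-\ge\frac{2\mu}{h-c},\qquad -t_-<\frac{2\mu}{h-2c}\ \text{ if }c<\frac h2.\tag{7.1}$$
In particular, bounded $c$ gives $t_+\to1$ and $t_-=O(\mu/h)$.

For a positive weight, put $e=\sigma-c$. Equation (3.3) yields
$$\sigma-\frac c2\le\mu<\sigma,\qquad(2\sigma-\mu)(h-\mu+2e)=\mu(h+\mu).\tag{7.2}$$
Two ideals with positive weights therefore satisfy
$$\sigma_2-\sigma_1=\kappa(e_1-e_2),\quad c_2-c_1=(1+\kappa)(e_1-e_2),\quad\kappa=\frac{2\sigma_1-\mu}{h-\mu+2e_2}>0.\tag{7.3}$$

Suppose that $e_1,e_2$ are bounded, $\sigma_1\to\infty$ and $\sigma_1\le h/2+O(1)$. Then $\sigma_2-\sigma_1=O(1)$. If also $h/\sigma_1\to\nu$, then $\mu/\sigma_1\to\nu/(\nu+1)$ and $\kappa\to(\nu+2)/\nu^2$.

### 7.2. Orthogonal and symplectic groups

Put $\theta=\delta_1/\mu$. The usual Casimir constants give the following data.

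- A simple proper block has $\sigma=c-2\epsilon\ge2$ and $\theta=3\epsilon/(n_1-4\epsilon)$.
- For $\mathfrak u(m)$, the cases $\mathfrak u(2)\subset\mathfrak{so}(4)$ and $\mathfrak u(1)\subset\mathfrak{sp}(1)$ are impossible, since the center has negative weight. Otherwise $c_1=m$ and
$$\sigma_1=\frac{(m-2\epsilon)(m+\epsilon)}{m+4/h},\qquad\theta=\frac{\epsilon+2/h}{m-2\epsilon}.\tag{7.4}$$
- For a tensor block with $n_1=2k$, let $t'$ be the weight of $\mathfrak{sp}(1)$ and $t_1$ that of the other factor. The Killing constants are $4/k$ and $c_1=k/2+\epsilon$. We have $\mu=kt_1/2+4t'/k$ and $\delta_1=\epsilon t_1/2-t'/k$, so that
$$\theta=\frac\epsilon k-\frac{(k+4\epsilon)t'}{k^2\mu}=-\frac14+\frac{(k+4\epsilon)t_1}{8\mu}.$$
If the other factor is $\mathfrak{so}(4)$, then $t_1$ denotes the mean of its weights, and $\theta=-1/4$.

Call a block *degenerate* if it is a tensor block with $t_1<0$. Then $\mu<4/k$. Inserting (7.1) and (7.2) into the formulas above gives, for large $N$:

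(a) $-\frac12-o(1)\le\theta\le1+o(1)$.

(b) A degenerate block has $\theta<0$. For every other block, $\theta$ has the sign of $\epsilon$, and $\mu>1$ if $\epsilon=1$.

(c) If $n_1\to\infty$, then $\mu\to0$ for a degenerate block. For any other block, $\mu\asymp n_1$ and $\theta=O(1/n_1)$.

The two blocks have $\delta_a$ of opposite signs. If both were proper, (b) would give $\epsilon=1$ and both $\mu<1$ and $\mu>1$. So the second block is full, and $2\rho_2=(1-\theta)\mu$.

If $n_2$ is bounded, (b) and (c) show that $\rho_2$ is positive and tends to $0$ or $\infty$. The second limit is impossible because all weights are less than 1. The first is impossible by (7.1): a positive weight tends to 1, while negative weights tend to 0.

So $n_2\to\infty$, and $t_2(n_2-\epsilon)=(1-\theta)\mu$. If $t_2<0$, then (7.1) gives $\theta-1\ge2(n_2-\epsilon)/n_1$. This is impossible, since $\theta>1$ forces $n_1$ to be bounded and $\theta$ is bounded.

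Hence $t_2>0$ and $\sigma_2\ge(\frac23-o(1))n_2$. By (7.2), $\mu\to\infty$ and $t_2$ stays away from zero. The first block is then nondegenerate, with $n_1\to\infty$. Moreover, $e_2=\epsilon+\delta_1/t_2$ is bounded. Thus (7.3) gives $\sigma_2-\sigma_1=O(1)$, and we obtain these limits:

| First block | $\nu$ | $e_1$ | $e_2$ | $c_2-c_1$ |
|---|---|---|---|---|
| $\mathfrak u(m)$ | $3$ | $-\epsilon$ | $2\epsilon$ | $-14\epsilon/3$ |
| tensor | $5$ | $-\epsilon$ | $3\epsilon/2$ | $-16\epsilon/5$ |

Both contradict $c_2-c_1\in\frac12\mathbb Z$.

### 7.3. Unitary groups

Write $m=n_1$ and $l=n_2$. Equation (6.1) becomes
$$lD_1+mD_2=2\mu.\tag{7.5}$$

A product block has $D_a<0$. This is clear from (6.3) if both weights are positive. If $t_1<0$, then $\mu<1$, $t_1\to0$ and $t'\to1$. If $t'<0$, then (7.1) and $r\le N/4$ give $t_1\ge\frac23$ and $-t'\le\frac12+o(1)$.

Suppose that both blocks are proper. By (7.5), exactly one is symplectic, say the first. Then $\mu\ge(m-2)/4$ and $l=2-mD_2/\mu$.

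- If the second block is a product, then $l\le18$. So $\mu$ and $m$ are bounded, a contradiction.
- Otherwise $l=m+2$ and $\mu\to\infty$, so the second block is $\mathfrak{so}(m+2)$. It has both larger $\sigma$ and larger $e$ than the first block, which contradicts (7.3).

So the second block is full. By (6.2) and (7.5),
$$t_2(l^2-1)m=(lm+2)\mu-lD_1.\tag{7.6}$$
Since $D_1\le\mu$, we have $l\ge2$ and $t_2>0$. Also $-D_1/\mu\le m/2$. For a product block this follows from (6.2) and (7.1), which give
$$-\frac{D_1}\mu=r-\frac{t_1(r^2-1)}\mu\le r+\frac{2r^2}{m-2r}\le\frac m2.$$
Hence (7.2) and (7.6) give $l/6-1\le\mu\le2l$, and
$$e_2=-\frac{m+2l-l^2D_1/\mu}{lm+2-lD_1/\mu}.\tag{7.7}$$
If $l$ is bounded, (7.6) gives $\mu\to l-1/l$.

**Simple first block.** If $l$ is bounded, then $m\to\infty$. So $\mu\to2$ for $\Lambda^2$ and $S^2$, while $\mu\to\infty$ for the other infinite families. Neither limit equals $l-1/l$.

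If $l\to\infty$, the block is $\mathfrak{so}(m)$ or $\mathfrak{sp}(m/2)$, and $m\asymp\mu\asymp l$. Equations (7.3) and (7.7) give $\nu=3$, $e_1=\pm1$ and $e_2\to\mp\frac12$. Thus $c_2-c_1\to\pm\frac73$, which is impossible.

**Product first block.** If $t_1<0$, then $\mu<1$, so $l$ is bounded and $\mu\to l-1/l>1$. Hence $t_1\ge\frac23$ and $r\asymp l$.

We claim that $q\to\infty$, $l=O(q)$ and $l-r=O(1/l)$. This is clear when $l$ is bounded. If $l\to\infty$, then $e_1=t'/(rt_1)$ and $e_2$ are $O(1/l)$, and $\kappa$ is bounded. So $l-r=O(1/l)$ by (7.3). Furthermore $e_1-e_2\ge(\frac14-o(1))/l$. The integer $u=lq-p=q(l-r)$ is therefore positive, which gives $l=O(q)$.

Rewrite (7.6) as
$$m(l^2-1)-lmr-\frac{lmt'}r=lm(lx_2-rx_1)-mx_2+2\mu+l(t_1+t').$$
For the two positive weights $t_1,t_2$, we have $x=c/(N+c+2e)$. Since $m=rq^2$, the right side is
$$l(l^2-r^2)-l+2\mu+l(t_1+t')+O(l/q^2).\tag{7.8}$$

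Suppose $t'<0$. Then $t'=-2q^{-2}+O(q^{-4})$. The left side is $pJ+2l+O(l/q^2)$, where $J=(l^2-1)q-lp$ is an integer. Comparing the two sides gives first $pJ=O(l)$, hence $r=l-1/l+O(1/m)$, and then
$$pJ=2l-3/l+O(l/q^2).$$
As $p\asymp lq$, this implies $0<J<1$, a contradiction.

Suppose $t'>0$. The left side is $I+l/r^2+O(l/q^2)$, where
$$I=(l^2-1)pq-l(p^2+q^2).$$
In the same way, (7.8) gives $I=O(l)$, then $r+1/r=l-1/l+O(1/m)$, and finally
$$I=7l-3/l+O(l/q^2).\tag{7.9}$$
There are three possibilities.

- If $l$ is bounded, integrality forces $l=3$ and $I=20$. Then $(3p-4q)^2-7q^2=-60$, which is impossible modulo 7.
- If $l\to\infty$ and $q/l\to\infty$, the error in (7.9) is $o(1/l)$, so $I$ is not an integer.
- If $l\to\infty$ and $q\asymp l$, then $l(l-r)=2+O(l^{-2})$. The integer $j=lu-2q=q(l(l-r)-2)$ tends to zero and so vanishes. But then $I=jp-uq<0$, which contradicts (7.9).

This proves Proposition 7.1. ∎

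## 8. Proofs of the main results

*Proof of Theorem 1.3.* The metrics (1.1) are naturally reductive, hence g.o. Conversely, a g.o. metric is a multiple of (1.1) by Lemma 3.1. Proposition 5.1 settles the exceptional groups.

For a classical group, Lemma 6.2 settles the cases it covers. In all other cases $b\le2$ and Lemma 6.1 applies. If $b=1$, the pair is in Table 1 and is isotropy irreducible. Two full blocks give a Grassmannian. Both cases belong to (A), and what remains is (D). The last assertion is Proposition 7.1. ∎

Every pair in (C) carries an Einstein metric outside class (B):

- For $\mathfrak{su}(ln)$, use (6.4) with $c=n$, and $x=1+2\mu/N$ on the center.
- For $\mathfrak{so}(4l)$, give the two ideals of each block the two roots of (3.2), with $c=2$ and $\mu$ as in (6.5).
- For $\mathfrak e_6$, take $x=13/27$ on $\mathfrak{so}(8)$ and $x=449/351$ on the center.
- For $\mathfrak e_8$, use the two roots of (3.2) with $c=6$ and $\mu=63/31$.
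- For $\mathfrak e_7$, equation (3.1) reads $\mu=\frac72t_1+\frac32t_2$, where $c_1=6$ and $c_2=2$. With the positive roots of (3.2), it has a solution $0<\mu<5$ by the intermediate value theorem.

*Proof of Corollary 1.4.* In classes (A)–(C), the Casimir operator of $\mathfrak k$ is scalar on $\mathfrak m$. There is one value $x_i$ in (B), and there are at most two in (C). In (A), $\mathfrak k$ has at most three ideals, except for $2\,\mathfrak{so}(4)\subset\mathfrak{so}(8)$. There all $c_i$ agree, so (3.2) allows only two values. ∎
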